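\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\Pdim}{\dim_\theta^{\mathrm P}}
\newcommand{\Idim}{\overline{\dim}_{1-\theta}}
\newcommand{\Mdim}{\overline{\dim}^{\mathrm{mod}}_{1-\theta}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

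\title{Universal testing sets for the packing spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu characterized the packing spectrum of an analytic set in two ways:
by the Hausdorff dimensions of its products with compact testing sets,
and by a variational principle for windowed local exponents. We give a
short proof of both theorems. Our testing sets are defined by one
condition on the frequency of nonzero digits, and they do not depend
on the set being tested. The product characterization follows from a
Borel--Cantelli argument, and below the packing endpoint it holds
without analyticity. The variational principle follows by taking a
marginal of a classical Frostman measure on the product.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Packing dimension controls how much a Cartesian factor can add to
Hausdorff dimension. Tricot~\cite{Tricot1982} proved that
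\[
 \dimH(E\times F)\le\dimP E+\dimH F,
\]
and Bishop and Peres~\cite{BishopPeres1996} showed that, for analytic
$E$, no smaller constant can replace $\dimP E$, even when $F$ is
required to be compact; see also Xiao~\cite{Xiao1996}.
Liu~\cite{Liu2026} extended both statements to a one-parameter family
of dimensions, the packing spectrum, which is paired in this way with
the upper intermediate dimensions of Falconer, Fraser and
Kempton~\cite{FFK2020}.

We give a short proof of Liu's product theorem
\cite[Theorem~3]{Liu2026} and of the variational principle
\cite[Theorem~2]{Liu2026} on which its original proof rests. We obtain
them in the opposite order, starting from the definitions. No result
of~\cite{Liu2026} is assumed.

\subsection*{The packing spectrum}
Throughout, $0\le\theta\le1$ is fixed, $p=1/(1-\theta)\in[1,\infty]$,
and balls are open. The \emph{window} at scale $0<R<1$ is
\[
 W(R)=[R^p,R]\quad(\theta<1),\qquad W(R)=(0,R]\quad(\theta=1).
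\]

\begin{definition}[{\cite[Definition~1.1]{Liu2026}}]
A set $U\subset\R^d$ together with a number $R\in(0,1)$ satisfying
$\diam U\le R$ is a \emph{labelled carrier}. A \emph{packing} of
$(U,R)$ is a finite family of disjoint balls $B(x_i,r_i)$ with
$x_i\in\overline U$ and $r_i\in W(R)$. Let $\Phi^s_\theta(U,R)$ be the
supremum of $\sum_i(2r_i)^s$ over these packings. Taking the infimum
over countable covers by labelled carriers, put
\begin{gather*}
 \mathcal P^s_{\theta,\delta}(E)
 =\inf\Bigl\{\sum_j\Phi^s_\theta(U_j,R_j):
   E\subset\bigcup_jU_j,\ R_j\le\delta\Bigr\},\\
 \mathcal P^s_\theta(E)=\sup_{0<\delta<1}\mathcal P^s_{\theta,\delta}(E),
 \qquad \Pdim E=\inf\{s>0:\mathcal P^s_\theta(E)=0\}.
\end{gather*}
\end{definition}

The \emph{packing spectrum} $\theta\mapsto\Pdim E$ runs from $\dimH E$
to $\dimP E$ \cite[Theorem~1]{Liu2026}.

\subsection*{Hausdorff products}
Call a countable cover $(V_i)$ a \emph{$(t,R)$-cover} if
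$\diam V_i\in W(R)$ for all $i$ and $\sum_i(\diam V_i)^t\le1$. The upper
intermediate dimension of a bounded set $F$ is
\[
 \Idim F=\inf\{t>0:F\text{ has a $(t,R)$-cover for all small }R\}.
\]
Raising $t$ by $\varepsilon$ multiplies the sum by at most
$R^\varepsilon$, so this agrees with the usual definition, in which the
sums tend to zero. It is the upper box dimension when $\theta=0$ and
the Hausdorff dimension when $\theta=1$. For arbitrary $F$, the
modified dimension $\Mdim F$ is the infimum of $\sup_j\Idim F_j$ over
all ways of writing $F$ as a countable union of bounded sets $F_j$.
In particular, $\Mdim F\le\Idim F$ for bounded $F$.

\begin{maintheorem}
\label{thm:products}
Let $0\le\theta\le1$.
\begin{enumerate}
\item For all $E\subset\R^d$ and $F\subset\R^n$,
\[
 \dimH(E\times F)\le\min\{\Pdim E+\Mdim F,\ \Pdim F+\Mdim E\}.
\]
For bounded sets, $\Mdim$ may be replaced by $\Idim$.
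\item Let $E\subset\R^d$ be nonempty. If $\theta=1$, assume also that
$E$ is analytic. Then
\[
 \Pdim E=\sup_G\{\dimH(E\times G)-\Idim G\}
        =\sup_G\{\dimH(E\times G)-\Mdim G\},
\]
where $G$ ranges over the nonempty compact subsets of $[0,1]^d$.
\end{enumerate}
\end{maintheorem}

This is \cite[Theorem~3]{Liu2026}, except that there $E$ is assumed to
be analytic in (ii) for every $\theta$.

\subsection*{The variational principle}
For a finite Borel measure $\mu$ on $\R^d$, Liu's windowed local
exponent is
\[
 d_\theta^\mu(x)=\liminf_{R\downarrow0}\sup_{r\in W(R)}
 \frac{\log\mu(B(x,r))}{\log r},
\]
understood to be $+\infty$ outside $\supp\mu$. We write $K\Subset E$ if
$K$ is compact and contained in $E$.

\begin{maintheorem}
\label{thm:variational}
Let $E\subset\R^d$ be nonempty and analytic, and let $0\le\theta\le1$.
Then
\begin{equation}\label{eq:variational}
 \Pdim E=\sup_{\substack{\mu\text{ probability}\\\supp\mu\Subset E}}
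 \operatorname*{ess\,inf}_{x\sim\mu}d_\theta^\mu(x).
\end{equation}
If $0<s<\Pdim E$, there is a probability measure $\mu$ with
$\supp\mu\Subset E$ such that, for $\mu$-almost every $x$ and all
$0<v<s$, every window $W(R)$ with $R<R_0(x,v)$ contains a radius $r$
with $\mu(B(x,r))\le r^v$.
\end{maintheorem}

For $\theta<1$ this is \cite[Theorem~2]{Liu2026}. The case $\theta=1$ is
the classical principle for packing dimension~\cite{Cutler1995}, and
our proof covers it without change.

\subsection*{Universal testing sets}
Both theorems come from one explicit family of sets.

\begin{definition}
\label{def:sparse}
Let $0<s<d$, let $b\ge2$ be an integer, and put
$D=\{0,\ldots,b-1\}^d$. A sequence $(\omega_j)_{j\ge1}$ in $D$ is
\emph{sparse} if, for every integer $N\ge1$, there is an integer $k$
with $N\le k\le pN$ and
\begin{equation}\label{eq:sparse}
 \#\{j\le k:\omega_j\ne0\}\le(1-s/d)k.
\end{equation}
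Define
\[
 G_\theta(s,b)=\Bigl\{\sum_{j\ge1}\omega_jb^{-j}:
 (\omega_j)\text{ is sparse}\Bigr\}\subset[0,1]^d.
\]
\end{definition}

\begin{maintheorem}
\label{thm:universal}
The set $G=G_\theta(s,b)$ is nonempty and analytic, and it is compact
if $\theta<1$. It satisfies $\Idim G\le d-s+\log_b2$, and, for every
$E\subset\R^d$,
\[
 \Pdim E>s\quad\Longrightarrow\quad\dimH(E\times G)\ge d.
\]
\end{maintheorem}

In~\cite{Liu2026} the testing set is built from a measure on $E$, so
the variational principle must be proved first. That proof uses
weighted covers, a rounding lemma and the Hahn--Banach theorem
(Lemma~3.4 and Proposition~3.5 there). It reaches analytic sets through
semicontinuity, an increasing sets lemma and a capacitability argument
for the new contents (Lemmas~2.10--2.13 and Proposition~2.1(vi)). The
product characterization then needs continuity in $\theta$, a
uniformization of the measure and a tree construction (Theorem~2.8 and
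Lemmas~3.8, 4.5 and~4.6). At $\theta=1$ it relies instead on a theorem
of Keleti and M\'ath\'e~\cite{KeletiMathe}. All of these steps are
avoided here. Their place is taken by
Propositions~\ref{prop:size} and~\ref{prop:fibre}, one projection
estimate, and the ordinary Frostman lemma for Hausdorff dimension.
For $\theta<1$, Theorem~\ref{thm:products} does not need even that
lemma.

Several ideas are borrowed. The estimates of
Section~\ref{sec:basic} are versions of
\cite[Propositions~3.6, 3.7 and~4.2]{Liu2026}, and we include their
short proofs. That a testing set should branch where $E$ does not is
the principle behind \cite{BishopPeres1996,Xiao1996} and
\cite[Lemmas~4.5 and~5.7]{Liu2026}, and we claim no new result at
$\theta=1$. Sets defined by digit frequencies are classical; see
\cite[Chapter~1]{BishopPeresBook}. Converting covers into a measure
that is large near every point of a set goes back to
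Tricot~\cite{Tricot1982} and Cutler~\cite{Cutler1995}. Finally, fixing
one coordinate and choosing the other at random relative to it is
modelled on N.~Lutz's treatment of products~\cite{Lutz2021} by the
point-to-set principle~\cite{LutzLutz2018}, although we use no
computability theory.

Section~\ref{sec:basic} contains the covering estimates.
Section~\ref{sec:products} proves Theorems~\ref{thm:universal}
and~\ref{thm:products}, and Section~\ref{sec:variational} proves
Theorem~\ref{thm:variational}. Section~\ref{sec:consequences} records
two consequences.

\section{Basic estimates}
\label{sec:basic}

We write $\mu^*$ for the outer measure of $\mu$ and
$\mathcal H^q_\infty$ for Hausdorff content, which has the same null
sets as $\mathcal H^q$. A set is \emph{$2r$-separated} if its distinct
points are at distance at least $2r$. Since $p\ge1$, windows obey the
scaling rule
\begin{equation}\label{eq:scaling}
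 r\in W(cR)\quad\Longrightarrow\quad r/c\in W(R)
 \qquad(1\le c<1/R).
\end{equation}
We quote two textbook results.

\emph{The $5r$-covering lemma} \cite[Theorem~1.2]{Heinonen2001}.
A family of balls in $\R^d$ with bounded radii has a countable disjoint
subfamily whose fivefold enlargements cover the union of the family.

\emph{Frostman's lemma} \cite[Section~3.1 and Appendix~B]{BishopPeresBook}.
If $Z\subset\R^n$ is analytic and $0<q<\dimH Z$, there are a Borel
probability measure $\lambda$ with $\supp\lambda\Subset Z$ and a
constant $C$ such that $\lambda(B(z,r))\le Cr^q$ for all $z$ and $r$.
Summing over covers, we have
\begin{equation}\label{eq:frostman}
 \lambda^*(A)\le C\mathcal H^q_\infty(A)\qquad(A\subset\R^n).
\end{equation}

\subsection{Covers of products}

\begin{lemma}
\label{lem:product}
Let $v,t>0$ and $A\ge0$. Suppose that, for every $r\in W(R)$, each
$2r$-separated subset of $X\subset\R^d$ has at most $Ar^{-v}$ points.
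If $F\subset\R^n$ has a $(t,R)$-cover, then
\[
 \mathcal H^{v+t}_\infty(X\times F)\le5^{v+t}A.
\]
\end{lemma}

\begin{proof}
Let $(V_i)$ be the cover and put $r_i=\diam V_i$. A maximal
$2r_i$-separated subset of $X$ gives a cover of $X$ by at most
$Ar_i^{-v}$ balls of radius $2r_i$. Their products with $V_i$ cover
$X\times V_i$ and have diameter at most $5r_i$. The total cost is at
most $\sum_iAr_i^{-v}(5r_i)^{v+t}\le5^{v+t}A$.
\end{proof}

\subsection{Local exponents}

In this subsection $\mu$ is a finite Borel measure on $\R^d$.

\begin{lemma}
\label{lem:heavy}
For each $v>0$ there are closed sets $X_k$, $k\ge1$, such that
\begin{equation}\label{eq:heavy}
 \mu(B(x,r))\ge r^v\qquad(x\in X_k,\ r\in W(2^{-k})),
\end{equation}
and every $x$ with $d_\theta^\mu(x)<v$ lies in infinitely many $X_k$.
\end{lemma}

\begin{proof}
Let $X_k$ be the closure of
$\{x:\mu(B(x,r/2))\ge r^v\text{ for all }r\in W(2^{-k})\}$.
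Then \eqref{eq:heavy} holds, because $B(x',r/2)\subset B(x,r)$ when
$|x-x'|<r/2$.

If $d_\theta^\mu(x)<w<v$, there are arbitrarily small $R$ such that
$\mu(B(x,\rho))\ge\rho^w$ for all $\rho\in W(R)$. For such an $R$,
choose $k$ with $2^{-k}=cR$ and $2\le c<4$. Once $R$ is small enough,
\eqref{eq:scaling} gives
\[
 \mu(B(x,r/2))\ge\mu(B(x,r/c))\ge(r/4)^w\ge r^v
 \qquad(r\in W(2^{-k})),
\]
so $x\in X_k$.
\end{proof}

\begin{lemma}
\label{lem:local}
Let $E\subset\R^d$ and $s>0$.
\begin{enumerate}
\item If $d_\theta^\mu\le s$ on $E$, then $\Pdim E\le s$.
\item If $d_\theta^\mu\ge s$ on $E$ and $\mu^*(E)>0$, then
$\Pdim E\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s<v<u$ and take the sets $X_k$ of Lemma~\ref{lem:heavy}.
Partition $\R^d$ into grid cubes $Q$ of diameter $2^{-k}$, and let
$Q^+$ be the $2^{-k}$-neighbourhood of $Q$. By \eqref{eq:heavy}, every
packing of $(X_k\cap Q,2^{-k})$ satisfies
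\[
 \sum_i(2r_i)^u\le2^u2^{-k(u-v)}\sum_i\mu(B(x_i,r_i))
 \le2^u2^{-k(u-v)}\mu(Q^+).
\]
The sets $Q^+$ have bounded overlap, so
$\sum_Q\Phi^u_\theta(X_k\cap Q,2^{-k})\le C2^{-k(u-v)}$ with $C$
independent of $k$. For each $m$, the carriers with $k\ge m$ cover $E$.
Letting $m\to\infty$ gives $\mathcal P^u_\theta(E)=0$, for every $u>s$.

(ii) Let $0<v<s$. By countable subadditivity there are $E'\subset E$
with $\mu^*(E')>0$ and $0<\delta<1/5$ such that, for all $x\in E'$ and
$R\le\delta$, some $\rho\in W(5R)$ satisfies $\mu(B(x,\rho))\le\rho^v$.
Let $(U,R)$ be a labelled carrier with $R\le\delta$. Choose such a
radius $\rho_x$ for each $x\in E'\cap U$, and apply the $5r$-covering
lemma to the balls $B(x,\rho_x/5)$. By \eqref{eq:scaling}, any finitely
many of the selected balls $B(x_i,r_i)$ form a packing of $(U,R)$. Hence
\[
 \mu^*(E'\cap U)\le\sum_i\mu(B(x_i,5r_i))\le\sum_i(5r_i)^v
 \le3^v\Phi^v_\theta(U,R).
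\]
Summing over a cover of $E$ gives
$\mathcal P^v_\theta(E)\ge3^{-v}\mu^*(E')>0$, for every $0<v<s$.
\end{proof}

A Gaussian measure has $d_\theta^\mu=d$ everywhere, so (i) shows that
$\Pdim E\le d$ for all $E\subset\R^d$.

\section{Testing sets and Hausdorff products}
\label{sec:products}

\subsection{The universal testing set}

Fix $0<s<d$ and $b\ge2$, and write $G=G_\theta(s,b)$.

\begin{proposition}
\label{prop:size}
The set $G$ contains $0$, is analytic, and is compact if $\theta<1$.
Moreover, $\Idim G\le d-s+\log_b2$.
\end{proposition}

\begin{proof}
The zero sequence is sparse. For fixed $N$, the condition in
Definition~\ref{def:sparse} defines an open subset of $D^{\mathbb N}$,
which is also closed if $p<\infty$. Thus $G$ is a continuous image of
a $G_\delta$ set, and of a compact set if $\theta<1$.

Given $R\le1/b$, choose $N\ge1$ with $b^{-N}=cR$ and $1\le c<b$. Each
point of $G$ lies in a closed $b$-adic cube of some level
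$k\in[N,pN]$ whose $k$ digits satisfy \eqref{eq:sparse}. Choosing first
the positions of the nonzero digits and then their values, we see that
there are at most $2^kb^{(d-s)k}$ such cubes of level $k$. Cover each
of them by $C=C(b,d)$ balls of diameter $b^{-k}/c$. This diameter lies
in $W(R)$ by \eqref{eq:scaling}. The $t$-cost of the resulting cover of
$G$ is at most
\[
 C\sum_{k\ge N}2^kb^{(d-s-t)k},
\]
which tends to zero with $R$ whenever $t>d-s+\log_b2$.
\end{proof}

The next proposition is the main step. Given an efficient cover of
$E\times G$ and a point $x\in E$, we use just enough random digits to
produce a point $Y$ for which $(x,Y)$ escapes the cover. Then
$Y\notin G$, so many digits were needed throughout some window. This
forces the cover to be heavy near $x$ throughout that window.

\begin{proposition}
\label{prop:fibre}
If $E\subset\R^d$ and $\dimH(E\times G)<d$, there is a finite Borel
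measure $\mu$ on $\R^d$ such that $d_\theta^\mu(x)\le s$ for every
$x\in E$.
\end{proposition}

\begin{proof}
\emph{The measure.}
Fix $t$ with $\dimH(E\times G)<t<d$. Combining a sequence of covers
with summable $t$-costs, we obtain countably many products
$B(x_i,r_i)\times B(y_i,r_i)$, with
\[
 r_i\in\{b^{-k}:k\ge1\},\qquad\sum_ir_i^t<\infty,
\]
such that each point of $E\times G$ belongs to the $i$th product for
infinitely many $i$. Let $\mathcal L$ be Lebesgue measure, normalized
so that $\mathcal L(B(x,r))=r^d$, and put
\[
 \mu=\sum_ir_i^{t-d}\,\mathcal L|_{B(x_i,2r_i)}.
\]
Its total mass is $2^d\sum_ir_i^t<\infty$.

Fix $x\in E$. The set $I=\{i:x\in B(x_i,r_i)\}$ is nonempty, since
$0\in G$. Define
\[
 M(r)=\sum_{i\in I}\frac{r_i^t}{\max\{r,r_i\}^d}\in(0,\infty)
 \qquad(r>0).
\]
The function $M$ is nonincreasing, and
\begin{gather}
 M(r/b)\le b^dM(r),\label{eq:growth}\\
 \#\{i\in I:r_i=b^{-k}\}\le b^{-(d-t)k}M(b^{-k}),\label{eq:count}\\
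 \mu(B(x,r))\ge\sum_{i\in I}r_i^{t-d}\min\{r,r_i\}^d=r^dM(r).
 \label{eq:mass}
\end{gather}
Indeed, \eqref{eq:growth} holds term by term, and each index counted in
\eqref{eq:count} contributes $b^{(d-t)k}$ to $M(b^{-k})$. For
\eqref{eq:mass}, note that
$B(x,\min\{r,r_i\})\subset B(x,r)\cap B(x_i,2r_i)$ when $i\in I$.

\emph{A point outside $G$.}
For $k\ge0$ put
\[
 a_k=\bigl\lfloor d^{-1}\log_bM(b^{-k})\bigr\rfloor.
\]
Monotonicity and \eqref{eq:growth} give $a_k-a_{k-1}\in\{0,1\}$. Fix an
integer $L\ge1$, and call a position $j$ \emph{free} if $j>L$ and
$a_j>a_{j-1}$. The number of free positions $j\le k$ is
\[
 f_k=\max\{a_k-a_L,0\}.
\]
Let $Y=\sum_j\omega_jb^{-j}$, where the digits $\omega_j$ are
independent and uniform on $D$ at the free positions and are zero
elsewhere. A ball of radius $b^{-k}$ meets at most $3^d$ closed
$b$-adic cubes of level $k$, and each value of
$(\omega_1,\ldots,\omega_k)$ has probability at most $b^{-df_k}$. Thus
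\[
 \mathbb P\bigl(Y\in B(y,b^{-k})\bigr)\le3^db^{-df_k}
 \le\frac{3^db^{d(a_L+1)}}{M(b^{-k})}\qquad(y\in\R^d).
\]
By \eqref{eq:count},
\[
 \sum_{i\in I}\mathbb P\bigl(Y\in B(y_i,r_i)\bigr)
 \le3^db^{d(a_L+1)}\sum_{k\ge1}b^{-(d-t)k}<\infty.
\]
By the Borel--Cantelli lemma, almost surely $(x,Y)$ belongs to the
$i$th product for only finitely many $i$. Any such outcome has
$Y\notin G$, so its digit sequence is not sparse.

\emph{A heavy window.}
Nonzero digits occur only at free positions. The failure of sparseness
therefore gives an integer $N\ge1$ such that
\[
 f_k>(1-s/d)k>0\qquad\text{for all integers }k\text{ with }N\le k\le pN.
\]
Taking $k=N$ shows that $N>L$. For all these $k$ we have
$a_k=a_L+f_k\ge a_0+(1-s/d)k$, and so
$M(b^{-k})\ge b^{da_0}b^{(d-s)k}$. Given $r\in W(b^{-N})$, choose the
integer $k$ with $b^{-k-1}<r\le b^{-k}$. Then $N\le k\le pN$, and
\eqref{eq:mass} yields
\[
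 \mu(B(x,r))\ge r^dM(b^{-k})\ge b^{da_0}r^d(br)^{s-d}
 \ge b^{d(a_0-1)}r^s.
\]
The constant $b^{d(a_0-1)}$ does not depend on $L$, whereas $N>L$.
Letting $L\to\infty$ proves that $d_\theta^\mu(x)\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
If $\dimH(E\times G)<d$, then $\Pdim E\le s$ by
Proposition~\ref{prop:fibre} and Lemma~\ref{lem:local}(i). The other
assertions are Proposition~\ref{prop:size}.
\end{proof}

\subsection{The product characterization}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
(i) Suppose first that $F$ is bounded. Take $v>0$ with
$\mathcal P^v_\theta(E)=0$ and $t>\Idim F$, and choose $\delta$ so that
$F$ has a $(t,R)$-cover for every $R\le\delta$. Let $(U,R)$ be a
labelled carrier and $r\in W(R)$. The balls of radius $r$ centred on a
finite $2r$-separated subset of $U$ form a packing, so that subset has
at most $\Phi^v_\theta(U,R)r^{-v}$ points. Applying
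Lemma~\ref{lem:product} to each carrier in a cover of $E$ gives
\[
 \mathcal H^{v+t}_\infty(E\times F)
 \le5^{v+t}\mathcal P^v_{\theta,\delta}(E)=0.
\]
Hence $\dimH(E\times F)\le\Pdim E+\Idim F$. For general $F$, apply this
to the pieces of a countable bounded decomposition and use the
countable stability of $\dimH$. Exchanging the factors completes (i).

(ii) The first supremum is at most the second, and by (i) the second is
at most $\Pdim E$. If $\Pdim E=0$, then $G=\{0\}$ gives equality.
Otherwise let $0<s<\Pdim E$ and $G=G_\theta(s,b)$. By
Theorem~\ref{thm:universal},
\[
 \dimH(E\times G)-\Idim G\ge s-\log_b2.
\]
If $\theta<1$, then $G$ is compact, and we let $b\to\infty$ and
$s\uparrow\Pdim E$.

If $\theta=1$, then $E\times G$ is analytic. For $0<q<d$, let $\lambda$
be a Frostman measure of exponent $q$ on it, and let $K\Subset G$ be
the projection of $\supp\lambda$ to the second factor. Since
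$\supp\lambda\subset E\times K$, \eqref{eq:frostman} gives
$\dimH(E\times K)\ge q$. Also $\Idim K\le\Idim G$. Use $K$ in place of
$G$ and let $q\uparrow d$ as well.
\end{proof}

\section{The variational principle}
\label{sec:variational}

The measure required in Theorem~\ref{thm:variational} is the first
marginal of a Frostman measure on $E\times G$.

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
Suppose that $\mu$ is a probability measure with $\supp\mu\Subset E$
and $d_\theta^\mu\ge s>0$ almost everywhere. Lemma~\ref{lem:local}(ii),
applied to $\{x\in E:d_\theta^\mu(x)\ge s\}$, gives $\Pdim E\ge s$. So
the supremum in \eqref{eq:variational} is at most $\Pdim E$. If
$\Pdim E=0$, a Dirac mass gives equality.

Now let $0<s<\Pdim E$. Choose $s'$ with $s<s'<\Pdim E$ and $b$ with
$\log_b2<s'-s$, and put $G=G_\theta(s',b)$. By
Theorem~\ref{thm:universal}, we can fix $t$ with $\Idim G<t<d-s$, and
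then $s+t<d\le\dimH(E\times G)$. Let $\lambda$ be a Frostman measure of
exponent $s+t$ on the analytic set $E\times G$. Its first marginal
$\mu$ is a probability measure with $\supp\mu\Subset E$.

Fix $0<v<s$ and take the sets $X_k$ of Lemma~\ref{lem:heavy} for $\mu$
and $v$. If $r\in W(2^{-k})$, then by \eqref{eq:heavy} a $2r$-separated
subset of $X_k$ has at most $r^{-v}\le2^{-k(s-v)}r^{-s}$ points. For
large $k$ the set $G$ has a $(t,2^{-k})$-cover, so \eqref{eq:frostman}
and Lemma~\ref{lem:product} give
\[
 \mu(X_k)=\lambda^*(X_k\times G)
 \le C\mathcal H^{s+t}_\infty(X_k\times G)
 \le C\,5^{s+t}\,2^{-k(s-v)}.
\]
By the Borel--Cantelli lemma, $\mu$-almost every point lies in only
finitely many $X_k$, and hence has $d_\theta^\mu\ge v$. Letting
$v\uparrow s$ along a sequence gives $d_\theta^\mu\ge s$ almost
everywhere. Since $s<\Pdim E$ was arbitrary, \eqref{eq:variational}
follows.

Finally, if $d_\theta^\mu(x)\ge s>v$, then every sufficiently small
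window contains a radius $r$ with $\log\mu(B(x,r))/\log r>v$, that is,
with $\mu(B(x,r))<r^v$.
\end{proof}

\section{Consequences and limitations}
\label{sec:consequences}

Compact approximation is an ingredient of the proofs
in~\cite{Liu2026}. Here it is a consequence, and it comes with a dual
form of the variational principle that holds for all sets.

\begin{corollary}
\label{cor:consequences}
Let $E\subset\R^d$ be nonempty and let $0\le\theta\le1$.
\begin{enumerate}
\item If $E$ is analytic, then
$\Pdim E=\sup\{\Pdim K:\varnothing\ne K\Subset E\}$.
\item For arbitrary $E$, we have
$\Pdim E=\inf_\mu\sup_{x\in E}d_\theta^\mu(x)$, where $\mu$ ranges over
the finite Borel measures on $\R^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $0<s<\Pdim E$. The measure constructed in
Section~\ref{sec:variational} has $\Pdim(\supp\mu)\ge s$ by
Lemma~\ref{lem:local}(ii). The reverse inequality is monotonicity.

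For (ii), the infimum is at least $\Pdim E$ by
Lemma~\ref{lem:local}(i), and a Gaussian measure shows that it is at
most $d$. If $\Pdim E<s<d$, then Theorem~\ref{thm:products}(i) and
Proposition~\ref{prop:size} give $\dimH(E\times G_\theta(s,b))<d$ for
large $b$. By Proposition~\ref{prop:fibre}, the infimum is at most $s$.
\end{proof}

At $\theta=0$ and $\theta=1$, formulas of type (ii) are
classical~\cite{Tricot1982,Cutler1995}; for versions in terms of codes,
see~\cite{LutzLutz2018,Miyabe2026}.

Our argument concerns products and does not show that a sumset $E+G$
has interior points, so it leaves open Liu's question on additive
complements \cite[Question~6.7]{Liu2026}. The remaining structural
properties of the spectrum and the classification of its profiles
\cite[Theorems~1 and~4]{Liu2026} are separate results, which we have
neither used nor reproved.

\end{document}
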